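\documentclass[amsmath,12pt,amssymb,preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}

\title{Decays of charm mesons in magnetized nuclear matter\\
-- effects of Landau levels and spin mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the strong decay widths of the open charm mesons and of $\Psi(3770)$ in magnetized nuclear matter within the $^3P_0$ model. All Landau levels of the charged mesons are kept, and the pseudoscalar-vector (PV) mixing of the open charm mesons enters the decay amplitudes to all orders. Earlier calculations inserted field dependent masses into the zero field widths. Our formulas are finite sums with at most one integral left, and they hold for any treatment of the Dirac sea. They change the earlier conclusions qualitatively. The channel $D^{*+}\to D^0\pi^+$, previously found to dominate with a width of up to 22 MeV, is closed for a parent in the lowest Landau level for $0.12\le eB/m_\pi^2\le12$, when the mass shifts are isospin symmetric. The decay of the longitudinal $D^*$ to $D\pi^0$ is suppressed by the square of the ratio of the zero field and mixed level spacings, a factor of ten for the $D^{*0}$ at $12m_\pi^2$. One transverse component of each $D^*$ becomes stable against pion emission over a wide range of fields. The node of the $\Psi(3770)\to D^0\bar D^0$ width is filled by a field induced $F$ wave, and in a window of fields only the longitudinal $\Psi(3770)$ decays to $D^+D^-$. The $D^{*0}$ widths are shown to be almost independent of (inverse) magnetic catalysis, whereas the Landau thresholds of $\Psi(3770)$ respond linearly to it.
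\end{abstract}
\maketitle

\section{Introduction}

Non-central heavy ion collisions at RHIC and the LHC are expected to generate magnetic fields $eB$ of several $m_\pi^2$ \cite{skokov,deng}. Charm quarks are formed early enough to experience these fields, and the masses and widths of charm mesons in a magnetized medium have therefore received much attention.

The field acts on the masses in three ways. First, it polarizes the Dirac sea of the nucleons and changes the light quark condensates, which is known as (inverse) magnetic catalysis \cite{haber,mukherjee,aguirre}. Second, it mixes a pseudoscalar meson with the longitudinal component of its vector partner \cite{machado,gubler}, and splits the transverse components of a heavy-light vector meson \cite{yoshida}. Third, it quantizes the transverse motion of the charged mesons.

The widths of $D^*\to D\pi$ and $\Psi(3770)\to D\bar D$ were studied with PV mixed masses in Refs.~\cite{mm1,mm2}. De, Parui and Mishra \cite{dpm} included the Dirac sea in a chiral effective model and computed these widths in the $^3P_0$ model \cite{ackleh,friman}. The quarkonium decays were also studied in a model of composite hadrons, including hot hyperonic matter \cite{mm3,mkm}. Most recently, the masses and decay constants of the $D$ and $D^*$ mesons were obtained with the Dirac sea, PV mixing and the lowest Landau level \cite{sharma}. These calculations of the widths share one step, which we call mass substitution: the zero field formula, derived for plane waves and unmixed spin states, is evaluated at the modified masses.

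For light mesons, more is known. Chernodub \cite{chernodub} observed that the Landau energy of the pions can close $\rho\to\pi\pi$. Filip \cite{filip} applied this threshold argument to other resonances, and pointed out that spin mixing gives a state the decay modes of its partner. The widths and spectra of $\rho$, $\phi$ and $K^{*0}$ mesons have been computed with Landau levels for the daughters \cite{kawaguchi,ghosh,yu}. We are not aware of a corresponding calculation for charm mesons. There the spin mixing is of order one, and the vertex depends on the size of the mesons.

In the present work we remove the mass substitution. We evaluate the $^3P_0$ amplitudes between the eigenstates in the field, for every spin state and every Landau level. The formulas of Ref.~\cite{dpm} are recovered at $B=0$, and no new parameter is introduced. The scalar mean fields are not recomputed: the masses which they produce are arbitrary inputs to our results.

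The paper is arranged as follows. Section~\ref{sec2} gives the masses and spin states. The widths are derived in Section~\ref{sec3}. Their consequences are worked out and compared with earlier results in Section~\ref{sec4}, and Section~\ref{sec5} contains a summary.

\section{In-medium masses and spin states of open charm mesons}
\label{sec2}

The field is static and uniform, and points along $z$. We write $b=eB>0$ and $t=b/m_\pi^2$, with $m_\pi=139.57$ MeV. The index $a=0,+$ labels the multiplets $(D^0,D^{*0})$ and $(D^+,D^{*+})$.

Let $m_D^*$ and $m_{D^*}^*$ be the masses given by the chiral model at the chosen density, isospin asymmetry and field, including the Dirac sea but before mixing and Landau quantization. As in Ref.~\cite{dpm}, both masses receive the same shift. Their difference $\Delta_a$ then keeps its vacuum value, and the medium enters only through their mean $M_a$. With $\bm\sigma$ and $\bm\sigma_c$ the Pauli matrices of the light antiquark and the charm quark, the Hamiltonian of a meson is
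\begin{equation}
H_a=\sqrt{{\cal M}_a^2+\bm\Pi^2},\qquad
{\cal M}_a=M_a+\frac{\Delta_a}{4}(1+\bm\sigma\cdot\bm\sigma_c)-B(\mu_a\sigma_z+\mu_c\sigma_{cz}).
\label{ham}
\end{equation}
Here $\bm\Pi$ is the kinetic momentum, and $\mu_a$, $\mu_c$ are the magnetic moments of the constituents. The spin part is the usual one of the quark model \cite{machado,yoshida}. Suppressing the index $a$, we define
\begin{equation}
w=2(\mu_a-\mu_c)B,\quad z=(\mu_a+\mu_c)B,\quad W=\sqrt{\Delta^2+w^2},\quad
\cos\theta=\frac{\Delta}{W},\quad \sin\theta=\frac wW .
\end{equation}
We also put $u=\sqrt{(1+\sin\theta)/2}$ and $v=\sqrt{(1-\sin\theta)/2}$. With the light spin written first, the eigenstates and eigenvalues of ${\cal M}$ are
\begin{align}
|P\rangle&=u|{\uparrow\downarrow}\rangle-v|{\downarrow\uparrow}\rangle, & m_P&=M-W/2,\nonumber\\
|{\parallel}\rangle&=v|{\uparrow\downarrow}\rangle+u|{\downarrow\uparrow}\rangle, & m_\parallel&=M+W/2,\nonumber\\
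|{\uparrow}\rangle&=|{\uparrow\uparrow}\rangle,\quad |{\downarrow}\rangle=|{\downarrow\downarrow}\rangle, & m_{\uparrow,\downarrow}&=M+\Delta/2\mp z .
\label{states}
\end{align}
At $B=0$ the state $P$ is the $D$ meson, and the other three form the $D^*$. The antiparticles have their own value of $M$ in matter, and $w,z$ reversed in sign. A charged meson in the spin state $\alpha$ and Landau level $n$ has the energy
\begin{equation}
E=\sqrt{\epsilon_{\alpha n}^2+p_z^2},\qquad \epsilon_{\alpha n}^2=m_\alpha^2+(2n+1)b .
\end{equation}

The $PV\gamma$ Lagrangian of Refs.~\cite{gubler,dpm} fixes $|w|$. For a neutral meson it gives two squared masses with sum $m_{D^*}^2+m_D^2+\gamma^2$ and product $m_{D^*}^2m_D^2$, where $\gamma=g_{PV}b/m_{av}$ and $m_{av}$ is the mean mass. The two masses therefore differ by exactly $\sqrt{\Delta^2+\gamma^2}$, so that $|w|=\gamma$. Their centroid moves by about $w^2/8M$, a $1/M$ correction which we drop.

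We take the inputs of Ref.~\cite{dpm}: $g_{PV}=3.44$ for the neutral mesons, $\Gamma(D^{*+}\to D^+\gamma)=1.33$ keV for the charged ones, and $m_c=1.95$ GeV in $\mu_c=e/(3m_c)$. The signs follow from the quark charges, and the moments are held at their vacuum values. With the measured masses \cite{pdg}, in MeV,
\begin{align}
M_0^{\rm vac}&=1935.85, & \Delta_0&=142.01, & w_0&=-34.62\,t, & z_0&=-10.65\,t,\nonumber\\
M_+^{\rm vac}&=1939.96, & \Delta_+&=140.60, & w_+&=9.11\,t, & z_+&=11.22\,t .
\label{inputs}
\end{align}
The pions keep their vacuum masses, with $m_{\pi^0}=134.98$ MeV.

\section{The $^3P_0$ model in a magnetic field}
\label{sec3}

As in the earlier work, the widths are computed to lowest order in the pair creation vertex, and the field is assumed not to deform the internal oscillator wave functions. The parent has no momentum along $z$, and a neutral parent is at rest. We use the two-body momentum
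\begin{equation}
\bar p(m;m_1,m_2)=\frac{\sqrt{[m^2-(m_1+m_2)^2][m^2-(m_1-m_2)^2]}}{2m},
\end{equation}
and a term containing it is omitted unless $m>m_1+m_2$.

For charge $+e$ one has $[\Pi_x,\Pi_y]=ib$. Hence $\Pi_\pm=\Pi_x\pm i\Pi_y$ are the ladder operators of the Landau levels,
\begin{equation}
\Pi_+=\sqrt{2b}\,\hat a,\qquad \Pi_-=\sqrt{2b}\,\hat a^\dagger,\qquad \Pi_\perp^2=b\,(2\hat a^\dagger\hat a+1).
\label{ladder}
\end{equation}

\subsection{Pion emission by the open charm mesons}

The charm quark is a spectator in the decay. The light antiquark forms a spin singlet pion with the created quark, and the created antiquark takes its place. Contracting this singlet with the spin triplet of the created pair gives $\sigma_j$ between the initial and final light spins. The Gaussian overlap supplies the pion momentum $k_j$. Since $D$ and $D^*$ share one spatial wave function, the $\pi^0$ vertex within the whole multiplet is
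\begin{equation}
V=G(k^2)\,\bm\sigma\cdot\bm k,\qquad G^2(k^2)=3\pi K\,e^{-k^2/6\beta_D^2}.
\label{vertex}
\end{equation}
This is the spin structure required by heavy quark symmetry \cite{wise}. The exponent is that of Ref.~\cite{dpm} for equal oscillator strengths, $\beta_D=0.31$ GeV. The measured width $\Gamma(D^{*+}\to D^+\pi^0)=25.6$ keV gives $K=3.6$ GeV$^{-3}$.

For a charged pion, $G$ is multiplied by $\sqrt2$ and $\bm k$ becomes the kinetic momentum of the pion, with $G$ evaluated on the emitted state. The pion is emitted at the position of the heavy meson. We neglect the dependence of the vertex on the velocity of that meson, which is of order $1/M$.

Write $\bm\sigma\cdot\bm k=\sigma_zk_z+\sigma_+k_-+\sigma_-k_+$, with $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. The states (\ref{states}) have definite total $S_z$, so at most one of these terms connects two given states. We define
\begin{equation}
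Z=|\langle\alpha'|\sigma_z|\alpha\rangle|^2,\qquad T^\pm=|\langle\alpha'|\sigma_\pm|\alpha\rangle|^2,\qquad T=T^++T^- .
\end{equation}
Within one multiplet $Z$ and $T$ are symmetric in $\alpha,\alpha'$, and Eq.~(\ref{states}) gives
\begin{gather}
Z_{\parallel P}=\cos^2\theta,\qquad Z_{PP}=Z_{\parallel\parallel}=\sin^2\theta,\qquad Z_{\uparrow\uparrow}=Z_{\downarrow\downarrow}=1,\nonumber\\
T_{\downarrow P}=T_{\uparrow\parallel}=\frac{1+\sin\theta}{2},\qquad
T_{\uparrow P}=T_{\downarrow\parallel}=\frac{1-\sin\theta}{2}.
\label{weights}
\end{gather}
All other entries vanish. As a check, $\sum_{\alpha'}Z=\sum_{\alpha'}T=1$ for every $\alpha$ and every field.

{\it Neutral parent, $\pi^0$ emission.} All particles are plane waves. The golden rule gives
\begin{equation}
\Gamma_{\alpha\to\alpha'}=\int\frac{d^3k}{(2\pi)^2}\,\delta(m_\alpha-E'-\omega)\,G^2\,(Zk_z^2+Tk_\perp^2)
=(Z+2T)\,\Gamma_0(m_\alpha,m_{\alpha'}),
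\label{neutral}
\end{equation}
where
\begin{equation}
\Gamma_0(m,m')=K\,\frac{E'\omega}{m}\,p^3e^{-p^2/6\beta_D^2},\qquad p=\bar p(m;m',m_{\pi^0}).
\label{gamma0}
\end{equation}
Here $E'$ and $\omega$ are the energies of the final meson and the pion. The function $\Gamma_0$ is the zero field $^3P_0$ width. Mass substitution amounts to using it with unit weight for the final state $P$ and zero weight for the others.

{\it Charged parent, $\pi^0$ emission.} The heavy meson passes from level $n$ to level $n'$ through the recoil factor $e^{-i\bm k\cdot\bm r}$. The transverse position is the sum of the guiding centre, which commutes with $\bm\Pi$, and a term linear in $\hat a$ and $\hat a^\dagger$. The guiding centre factor is unitary within a Landau level, so it drops out of the sum over final states. The other factor is an oscillator displacement operator. Its squared matrix element is
\begin{equation}
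I_{nn'}(x)=\frac{n_<!}{n_>!}\,x^{|n-n'|}e^{-x}\left[L_{n_<}^{|n-n'|}(x)\right]^2,\qquad x=\frac{k_\perp^2}{2b},
\end{equation}
where $n_<$ and $n_>$ are the smaller and the larger of $n,n'$. We use $k_\perp dk_\perp=\omega\,d\omega$ to integrate the energy delta function, and obtain
\begin{equation}
\Gamma_{\alpha n\to\alpha'}=\frac1{2\pi}\sum_{n'}\int_{-p}^{p}dk_z\;\omega\,G^2(k^2)\,(Zk_z^2+Tk_\perp^2)\,I_{nn'}\!\left(\frac{k_\perp^2}{2b}\right).
\label{pi0}
\end{equation}
In this expression $\omega=\epsilon_{\alpha n}-(\epsilon_{\alpha'n'}^2+k_z^2)^{1/2}$, $k^2=k_z^2+k_\perp^2=\omega^2-m_{\pi^0}^2$, and $p=\bar p(\epsilon_{\alpha n};\epsilon_{\alpha'n'},m_{\pi^0})$.

{\it Charged parent, $\pi^+$ emission.} Now the pion occupies a Landau level $l$, and the final neutral meson has momentum $\bm q$. The parent and the pion have equal charge, and hence the same Landau wave functions. By Eq.~(\ref{ladder}), the amplitude is
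\begin{equation}
\sqrt2\,G\left[-q_z\langle\sigma_z\rangle\,\langle l|+\sqrt{2bl}\,\langle\sigma_+\rangle\,\langle l-1|
+\sqrt{2b(l+1)}\,\langle\sigma_-\rangle\,\langle l+1|\right]e^{-i\bm q\cdot\bm r}|n\rangle .
\end{equation}
The spin matrix elements are taken between the states (\ref{states}) of the two different multiplets. Squaring, and integrating with $q_\perp dq_\perp=E'dE'$, we find
\begin{equation}
\Gamma^{\pi^+}_{\alpha n\to\alpha'}=\frac1\pi\sum_l\int_{-p}^{p}dq_z\,E'\,G^2(k_l^2)
\left[Zq_z^2I_{nl}+2bl\,T^+I_{n,l-1}+2b(l+1)\,T^-I_{n,l+1}\right].
\label{piplus}
\end{equation}
Here $k_l^2=q_z^2+(2l+1)b$ and $E'=\epsilon_{\alpha n}-(m_\pi^2+k_l^2)^{1/2}$. The argument of each $I$ is $(E'^2-m_{\alpha'}^2-q_z^2)/2b$, and the limit is $p=\bar p\big(\epsilon_{\alpha n};m_{\alpha'},[m_\pi^2+(2l+1)b]^{1/2}\big)$.

For $n=0$, $I_{0l}$ is a Poisson distribution in $l$. As $b\to0$ it concentrates at the point where $2bl$ equals the squared transverse recoil momentum. Equations (\ref{pi0}) and (\ref{piplus}) then reduce to the plane wave widths.

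\subsection{Decay of $\Psi(3770)$ to open charm pairs}

The mixed states contain both $D$ and $D^*$, so we need the full spin dependence of the amplitude. Let $\chi^j=\sigma_ji\sigma_y/\sqrt2$ be the Cartesian spin triplet wave functions. A $1^3D_1$ state with polarization $\bm e$ and charm quark momentum $\bm q$ has the wave function $e_iQ_{ik}(\bm q)\chi^ke^{-q^2/2\beta_\Psi^2}$, where $Q_{ik}(\bm q)=q_iq_k-\delta_{ik}q^2/3$.

If the final meson has momentum $\bm p$, the created pair contributes $\chi^j(\bm q-\bm p)_j$. With the momentum assignment of Refs.~\cite{friman,dpm}, the final wave functions contribute $e^{-(\bm q-\bm p/2)^2/\beta_D^2}$. Put $r=\beta_\Psi/\beta_D$ and
\begin{equation}
\kappa=\frac{r^2}{1+2r^2},\qquad \lambda=\frac{1}{4\beta_D^2(1+2r^2)},\qquad \xi=\frac{1-\kappa}{\beta_D^2}.
\end{equation}
The product of the Gaussians is $e^{-\lambda p^2}$ times a Gaussian in $\bm q$, with mean $\kappa\bm p$ and variance $\kappa\beta_D^2$ per component. The average of $e_i(\bm q-\bm p)_jQ_{ik}(\bm q)$ over this Gaussian is $\kappa^2\beta_D^2X_{jk}$, where
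\begin{equation}
X_{jk}=e_jp_k+\delta_{jk}\,\bm e\cdot\bm p-\tfrac23p_je_k-\xi\,p_j\left(\bm e\cdot\bm p\;p_k-\tfrac13p^2e_k\right).
\end{equation}

Let $\Phi_\alpha$ and $\bar\Phi_{\alpha'}$ be the $2\times2$ matrices of coefficients in Eq.~(\ref{states}) for the meson and the antimeson, with rows labelled by the light spin. The amplitude for any of the sixteen spin channels is
\begin{equation}
{\cal A}_{\alpha\alpha'}(\bm p)=-\tfrac35\sqrt{3\pi K_\Psi}\;e^{-\lambda p^2}\sum_{jk}Y^{jk}X_{jk},\qquad
Y^{jk}={\rm Tr}\left[\Phi_\alpha^{\rm T}\chi^j\bar\Phi_{\alpha'}\chi^k\right].
\label{amp}
\end{equation}
The constant $K_\Psi$ is fixed below.

For the channel $P\bar P$, the antimeson state is obtained by exchanging $u$ and $v$. Then
\begin{equation}
Y^{jk}=uv\left(\chi^j_{\uparrow\uparrow}\chi^k_{\downarrow\downarrow}+\chi^j_{\downarrow\downarrow}\chi^k_{\uparrow\uparrow}\right)
-u^2\chi^j_{\uparrow\downarrow}\chi^k_{\downarrow\uparrow}-v^2\chi^j_{\downarrow\uparrow}\chi^k_{\uparrow\downarrow},
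\end{equation}
so that $Y=-\frac12\,{\rm diag}(\cos\theta,\cos\theta,1)$. For $\bm e$ parallel and perpendicular to the field we obtain
\begin{equation}
{\cal A}_{\parallel,\perp}=\sqrt{3\pi K_\Psi}\;\bm e\cdot\bm p\;e^{-\lambda p^2}\,h_{\parallel,\perp}(p_z^2,p_\perp^2),
\label{ampP}
\end{equation}
with
\begin{align}
h_\parallel&=a_\parallel-\frac{\xi}{5}\,p_z^2-\frac{\xi(3\cos\theta-1)}{10}\,p_\perp^2, & a_\parallel&=\frac{2+3\cos\theta}{5},\nonumber\\
h_\perp&=a_\perp-\frac{\xi(3-\cos\theta)}{10}\,p_z^2-\frac{\xi\cos\theta}{5}\,p_\perp^2, & a_\perp&=\frac{3+7\cos\theta}{10}.
\label{hh}
\end{align}
At $B=0$ both functions become $1-\xi p^2/5$, the polynomial of Refs.~\cite{friman,dpm}. The parameters of Ref.~\cite{dpm}, $\beta_\Psi=0.37$ GeV and $\gamma_\Psi=0.33$, give $\lambda=0.676$ GeV$^{-2}$, $\xi=6.555$ GeV$^{-2}$ and $K_\Psi=1.016$ GeV$^{-3}$.

{\it Neutral pairs.} The width in any spin channel is $pE\bar E/(\pi m_\Psi)$ times the angular average of $|{\cal A}|^2$, where $E$ and $\bar E$ are the final energies. The product $\bm e\cdot\bm p\,h$ in Eq.~(\ref{ampP}) separates into a $P$ wave, $a_{\parallel,\perp}\,\bm e\cdot\bm p\,(1-\xi p^2/5)$, and an $F$ wave, $-\frac3{10}\xi(1-\cos\theta)f_{\parallel,\perp}$. Here
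\begin{equation}
f_\parallel=p_z\left(p_z^2-\tfrac35p^2\right),\qquad f_\perp=\bm e\cdot\bm p\left(p_z^2-\tfrac15p^2\right).
\end{equation}
The angular averages of $|f_\parallel|^2$ and $|f_\perp|^2$ are $4p^6/175$ and $8p^6/525$. Therefore
\begin{equation}
\Gamma_{\parallel,\perp}=K_\Psi\frac{E\bar E}{m_\Psi}\,p^3e^{-2\lambda p^2}
\left[a_{\parallel,\perp}^2\left(1-\frac{\xi p^2}5\right)^2+\frac{c_{\parallel,\perp}}{4375}(1-\cos\theta)^2\xi^2p^4\right],
\label{psi0}
\end{equation}
with $c_\parallel=27$ and $c_\perp=18$.

{\it Charged pairs.} The Fourier transform $\tilde{\cal A}(\bm x-\bm y)$ of the amplitude creates the two mesons at different points. Gauge invariance then requires a phase factor, and we take the straight line phase $\phi=e\int_{\bm y}^{\bm x}\bm A\cdot d\bm l$ \cite{schwinger}. Let $[{\cal A}]$ be the one-particle operator with kernel $e^{i\phi}\tilde{\cal A}$.

The modes of the $D^-$ are the complex conjugates of those of the $D^+$. The amplitude to create the pair in the levels $n,n'$ is thus $\langle n|[{\cal A}]|n'\rangle$, and it is diagonal in the guiding centre and in $p_z$. With $b/2\pi$ guiding centres per unit area, and the two signs of $p_z$, the golden rule gives
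\begin{equation}
\Gamma_{\alpha\alpha'}=\frac b\pi\sum_{n,n'}\frac{E\bar E}{m_\Psi\,p_z}\left|\langle n|[{\cal A}_{\alpha\alpha'}]|n'\rangle\right|^2,
\qquad p_z=\bar p(m_\Psi;\epsilon_{\alpha n},\bar\epsilon_{\alpha'n'}),
\label{pair}
\end{equation}
for a parent with definite $J_z$. The bar on $\epsilon$ refers to the antimeson.

All the matrix elements follow from the identity
\begin{equation}
\langle n+j|\,[\,p_-^{\,j}e^{-\lambda p_\perp^2}]\,|n\rangle=(2b)^{j/2}\sqrt{\frac{(n+j)!}{n!}}\;g_{nj},\qquad
g_{nj}=\frac{(1-\lambda b)^n}{(1+\lambda b)^{n+j+1}},
\label{master}
\end{equation}
with all other elements of this operator equal to zero.

To prove it, let $s$ be the transverse distance between $\bm x$ and $\bm y$. The projector on level $n$ has the kernel $(b/2\pi)e^{i\phi}e^{-bs^2/4}L_n(bs^2/2)$. Multiply it by $g_{n0}$ and sum over $n$, using $\sum_nL_n(x)\zeta^n=e^{-x\zeta/(1-\zeta)}/(1-\zeta)$ with $\zeta=(1-\lambda b)/(1+\lambda b)$. The result is $e^{i\phi}e^{-s^2/4\lambda}/(4\pi\lambda)$, which is the kernel of $[e^{-\lambda p_\perp^2}]$. This proves the case $j=0$.

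Next, multiplying $[{\cal A}]$ by $\bm\Pi$ from the left or from the right acts on $\tilde{\cal A}$ as $-i\nabla\mp\frac e2\bm B\times(\bm x-\bm y)$. It follows that $[p_-{\cal A}]=\frac12\{\Pi_-,[{\cal A}]\}$. Equation (\ref{ladder}) and the relation $(g_{nj}+g_{n+1,j})/2=g_{n,j+1}$ then give the step from $j$ to $j+1$, which completes the proof.

Powers of $p_+$ follow by Hermitian conjugation, and a factor $p_\perp^2$ by applying $-\partial/\partial\lambda$. A single factor $p_\perp^2$ is therefore replaced by
\begin{equation}
\rho_{nj}=-\frac{\partial\ln g_{nj}}{\partial\lambda}=b\left[\frac{n}{1-\lambda b}+\frac{n+j+1}{1+\lambda b}\right].
\end{equation}
Equations (\ref{amp}), (\ref{pair}) and (\ref{master}) give all the spin channels in closed form. For $P\bar P$ the longitudinal parent populates the levels $(n,n)$. The transverse parent with $\bm e\cdot\bm p=p_-/\sqrt2$ populates $(n+1,n)$. The widths are
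\begin{align}
\Gamma_\parallel&=3K_\Psi\,b\sum_n\frac{E\bar E}{m_\Psi}\;p_n\,e^{-2\lambda p_n^2}\,g_{n0}^2\,h_\parallel^2(p_n^2,\rho_{n0}),
\label{psiL}\\
\Gamma_\perp&=3K_\Psi\,b^2\sum_n\frac{E\bar E}{m_\Psi}\;\frac{n+1}{q_n}\,e^{-2\lambda q_n^2}\,g_{n1}^2\,h_\perp^2(q_n^2,\rho_{n1}),
\label{psiT}
\end{align}
where $p_n=\bar p(m_\Psi;\epsilon_{Pn},\bar\epsilon_{Pn})$ and $q_n=\bar p(m_\Psi;\epsilon_{P,n+1},\bar\epsilon_{Pn})$. For the other circular polarization the two levels are exchanged. As $b\to0$, $b\sum_n$ becomes $\int p_z\,dp_z$, and both sums return the zero field width.

The mass $m_\Psi$ is arbitrary in these formulas. It may contain the dilaton shift and the level repulsion used in Ref.~\cite{dpm}. As in that work, the parent wave function is pure $1^3D_1$. A spin singlet admixture would add to Eq.~(\ref{amp}) a term to which Eq.~(\ref{master}) applies equally, but we do not evaluate it here.

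\section{Results and Discussions}
\label{sec4}

We first consider the emission of charged pions. Let $\delta$ be the change of $M_+-M_0$ from its vacuum value, and assume only that $m^*_{D^{*+}}\ge1.85$ GeV. Since $|z_0|<|w_0|/2$, the lightest neutral state is $P$. Since $z_+>w_+/2$, the heaviest charged state is $\downarrow$. In the lowest Landau level its energy obeys
\begin{equation}
\epsilon_{\downarrow0}\le m_\downarrow+\frac{b}{2m_\downarrow}\le m^*_{D^{*+}}+(11.22+5.27)\,t\ {\rm MeV}.
\end{equation}
The pion needs an energy of at least $m_\pi\sqrt{1+t}$. Every channel in Eq.~(\ref{piplus}) with $n=0$ therefore lacks an energy of at least $F(t)-\delta$, where, in MeV,
\begin{equation}
F(t)=139.57\sqrt{1+t}-\tfrac12\sqrt{142.01^2+(34.62\,t)^2}-16.49\,t-74.41 .
\end{equation}
Each term is concave in $t$, so the minimum of $F$ on an interval lies at an end point. We have $F(0.12)=0.3$, $F(1)=33.4$, $F(10)=36.5$ and $F(12)=11.4$. For all spin states of a parent in the lowest Landau level it follows that
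\begin{equation}
\Gamma(D^{*+}\to D^0\pi^+)=0\quad\text{for}\quad
\begin{cases}0.12\le t\le12,&\delta\le0,\\ 1\le t\le10,&\delta\le33\ {\rm MeV}.\end{cases}
\label{closed}
\end{equation}

This result is independent of the vertex, and of any mass shift common to the two multiplets. A larger $z_+$ or a lower pion energy simply adds to $\delta$. In Ref.~\cite{dpm} the same channel dominates at zero density, growing from 0.52 MeV at $t=2$ to 21.65 MeV at $t=12$. The difference arises because the Landau energy of the $\pi^+$ was left out there. Parents in higher Landau levels can still decay in this way, at the rate (\ref{piplus}).

The channel $D^{*0}\to D^+\pi^-$ does not open instead. No neutral state is heavier than $m^*_{D^{*0}}+|w_0|/2$. For $t\le12$ we have $z_+<\Delta_+$, so the lightest charged state is $P$. The missing energy is then at least
\begin{equation}
139.57\sqrt{1+t}-\tfrac12\sqrt{140.60^2+(9.11\,t)^2}-17.31\,t-66.89+\delta .
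\end{equation}
For $\delta=0$ this concave function equals 2.4, 43 and 140 MeV at $t=0$, 1 and 12.

Only $\pi^0$ emission remains. Equation (\ref{weights}) shows that
\begin{equation}
\Gamma(D^{*0}_\parallel\to D^0\pi^0)=\frac{\Delta_0^2}{W_0^2}\;\Gamma_0(m_\parallel,m_P).
\end{equation}
The mixing which enlarges the phase space thus also suppresses the amplitude. In a strong field the two states approach $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$. They differ in the charm spin, which the pion cannot flip. The strength moves to transitions that flip the light spin alone, among them $D^{*0}_\parallel\to D^{*0}_\downarrow\pi^0$, which is absent from the earlier work.

One transverse state in each multiplet becomes stable against pion emission. Its only possible daughter is $P$, which lies below it by $(W+\Delta)/2-|z|$. This spacing is convex in $t$, and the Landau energy only reduces it. With Eq.~(\ref{inputs}) it is smaller than $m_{\pi^0}$ in the ranges
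\begin{equation}
0.78\le t\le6.5\quad(D^{*0}_\downarrow),\qquad\qquad 0.52\le t\le12\quad(D^{*+}_\uparrow).
\end{equation}
Within these ranges, and with the charged pion channels closed, the two states have no strong decay.

Table~\ref{tab1} lists the widths for the vacuum values of $M_a$. The neutral entries follow by substitution in Eq.~(\ref{neutral}). The charged entries are one-point estimates of the integral (\ref{pi0}). We integrate the factor $k_z^2$ or $p^2-k_z^2$ exactly, and take the slowly varying remainder at the corresponding mean, $k_z^2=3p^2/5$ or $p^2/5$.

\begin{table}[h]
\caption{Strong widths in MeV, with the $D^{*+}$ in its lowest Landau level. Averages are over the three vector states. The $D^{*0}$ mass substitution value is $\frac13\Gamma_0(m_\parallel,m_P)$ plus two thirds of the vacuum width.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccc}
$eB/m_\pi^2$ & 4 & 8 & 12\\ \hline
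$\cos^2\theta_0$ & 0.513 & 0.208 & 0.105\\
$D^{*0}_\parallel\to D^0\pi^0$ & 0.82 & 2.9 & 5.1\\
$D^{*0}_\parallel\to D^{*0}_\downarrow\pi^0$ & 0 & 1.0 & 17\\
$D^{*0}_\uparrow\to D^0\pi^0$ & 4.1 & 27 & 80\\
$D^{*0}_\downarrow\to D^0\pi^0$ & 0 & 0.003 & 0.02\\
$D^{*0}$ average & 1.6 & 10 & 34\\
$D^{*0}$ mass substitution & 0.56 & 4.7 & 16\\ \hline
$D^{*+}_\parallel$ total & 0.05 & 0.17 & 0.6\\
$D^{*+}_\downarrow$ total & 1.5 & 7.0 & 20\\
$D^{*+}_\uparrow$ total & 0 & 0 & 0\\
$D^{*+}$ average & 0.51 & 2.4 & 6.8\\
$D^{*+}$, both channels of Ref.~\cite{dpm} at $\rho_B=0$ & 2.06 & 9.07 & 23.6
\end{tabular}
\end{ruledtabular}
\end{table}

The mass substitution row is close to the values 0.59, 4.87 and 15.94 MeV given in Ref.~\cite{dpm} at saturation density without anomalous magnetic moments. The differences from that work therefore come from the states and amplitudes, and not from the inputs. The average $D^{*0}$ width is two to three times larger than found before, and the average $D^{*+}$ width is three to four times smaller.

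We can now see how (inverse) magnetic catalysis enters. The weights (\ref{weights}) and the spacings $Q=m_\alpha-m_{\alpha'}$ do not contain $M_0$. The neutral widths thus depend on the scalar fields only through the recoil energy
\begin{equation}
R=Q-\omega=\frac{Q^2-m_{\pi^0}^2}{2m}=\frac{p^2}{E'+m'} .
\end{equation}
At fixed $Q$ one has $m\,\partial\omega/\partial m=R$, and Eq.~(\ref{gamma0}) gives
\begin{equation}
\frac{\partial\ln\Gamma}{\partial\ln m}=R\left(\frac{3\omega}{p^2}+\frac1\omega-\frac{\omega}{3\beta_D^2}\right)+\frac{\omega-R}{E'} .
\end{equation}
Using $R<p^2/2m'$ and $p<\omega$, we find for $p<3\beta_D$ that
\begin{equation}
0<\frac{\partial\ln\Gamma}{\partial\ln m}<\frac{3\omega}{m'} .
\end{equation}
For $t\le12$ and shifts of $M_0$ up to 100 MeV, the upper bound is below 0.8. Such a shift changes every $D^{*0}\to D^{(*)0}\pi^0$ width by less than 5\%. The neutral entries of Table~\ref{tab1} therefore hold in matter to this accuracy, whichever treatment of the Dirac sea produced the shift.

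We turn to $\Psi(3770)$, and use $m_\Psi=3773.7$ MeV and the vacuum values of $M_a$ for illustration. For neutral pairs, mixing reduces the $P$ wave by the factor $a_{\parallel,\perp}^2$. At $t=4$, mass substitution gives 34.3 MeV, while Eq.~(\ref{psi0}) gives $\Gamma_\parallel=23.6$ MeV and $\Gamma_\perp=22.0$ MeV. Above $t\simeq5.2$ the channels with one transverse vector meson open as well; their amplitudes are given by Eq.~(\ref{amp}).

The $F$ wave term in Eq.~(\ref{psi0}) is strictly positive for $B\neq0$. The node at $\xi p^2=5$, which underlies the nodal behaviour reported in Ref.~\cite{dpm}, is therefore filled. At that momentum $\Gamma_\parallel\simeq35\,(1-\cos\theta)^2$ MeV.

For charged pairs the two polarizations have different thresholds. With equal masses for $D^+$ and $D^-$,
\begin{equation}
p_n^2=\frac{m_\Psi^2}4-m_P^2-(2n+1)b,\qquad
q_n^2=\frac{m_\Psi^2}4-m_P^2-2(n+1)b+\frac{b^2}{m_\Psi^2}.
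\end{equation}
The transverse width has an inverse square root peak at each zero of $q_n$, as is familiar from other decays into Landau levels \cite{ghosh,yu}. The last peak is at $t=1.70$, and the longitudinal channel closes at $t=3.70$. Between these fields only the longitudinal $\Psi(3770)$ produces $D^+D^-$. Table~\ref{tab2} shows that its width there remains comparable to the vacuum value over most of the window, whereas mass substitution predicts a steep fall.

\begin{table}[h]
\caption{Widths of $\Psi(3770)\to D^+D^-$ in MeV, from Eqs.~(\ref{psiL}) and (\ref{psiT}). Mass substitution uses the lowest Landau energy $\epsilon_{P0}$ in the zero field formula.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$eB/m_\pi^2$ & 0 & 1 & 2 & 3\\ \hline
$\Gamma_\parallel$ & 12.1 & 12.7 & 14.1 & 13.1\\
$\Gamma_\perp$ & 12.1 & 5.2 & 0 & 0\\
Mass substitution & 12.1 & 7.8 & 4.0 & 1.1
\end{tabular}
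\end{ruledtabular}
\end{table}

These thresholds are sensitive to the scalar fields. Varying the condition $q_0=0$ shows that the last transverse peak moves by
\begin{equation}
\delta t\simeq0.05\;\frac{\delta m_\Psi-\delta m_{D^+}-\delta m_{D^-}}{1\ {\rm MeV}} .
\end{equation}
At fixed $m_\Psi$, magnetic catalysis raises the $D$ masses and moves the peak to weaker fields. Inverse catalysis moves it to stronger fields.

The results are exact for the Hamiltonian (\ref{ham}) and the vertices stated in Section~\ref{sec3}, and they inherit the limitations of that model. Deformation of the mesons, collisional broadening and the time dependence of the field are not included. The widths refer to a sharp parent mass. Near a Landau threshold they must be folded with the line shape of $\Psi(3770)$, which smooths the peaks.

\section{Summary}
\label{sec5}

We have obtained the widths of $D^*\to D^{(*)}\pi$ and of $\Psi(3770)$ to open charm pairs in magnetized nuclear matter, with all Landau levels and with the open charm PV mixing kept in the amplitudes. The results are Eqs.~(\ref{neutral}), (\ref{pi0}), (\ref{piplus}), (\ref{psi0}) and (\ref{pair}). They replace the substitution of modified masses into zero field formulas, and they require no additional parameter.

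Under the conditions in Eq.~(\ref{closed}), charged pion emission from the lowest Landau level is forbidden. The remaining $\pi^0$ transitions are dominated by a flip of the light quark spin, which makes one transverse state broad and the other stable or very narrow. For $\Psi(3770)$, mixing fills the node of the neutral channel, and Landau quantization leaves a window in which only the longitudinal state decays to charged mesons. The $D^{*0}$ widths are nearly insensitive to (inverse) magnetic catalysis, while the Landau thresholds of $\Psi(3770)\to D^+D^-$ shift linearly with it. Estimates of charm meson yields and spin alignment in strong fields should take these polarization dependent widths into account.

\end{document}
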